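# Inference in Epistemic Credal Networks is EXPTIME-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** A credal network is a Bayesian network whose local distributions are only known to lie in given polytopes. Inference asks for the largest posterior probability of a query, under either strong independence or the weaker assumption of epistemic irrelevance. We settle three open cases of this problem. First, inference under strong independence is NP-complete for hidden Markov models with three hidden states. Second, inference under epistemic irrelevance is #P-hard for polytrees with binary variables. Third, and this is our main result, inference under epistemic irrelevance is EXPTIME-complete. Hardness holds for polytrees with domains of constant size and strictly positive probabilities, and for any additive error below 1/2. The proof embeds the linear program of an exponentially large unrolled Markov decision process into a small network.

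## 1 Introduction

Probabilistic models are often built from scarce data, so that their parameters are known only up to bounds. A *credal network* [6] records this uncertainty by replacing each row of each table of a Bayesian network with a polytope of distributions. Given some evidence, we want a conservative answer to a query: the largest posterior probability under any joint distribution that fits the model.

Which distributions fit depends on how the graph is read. Under *strong independence*, each row has a fixed but unknown value. Under *epistemic irrelevance*, we only require that a node stays within its polytope when conditioned on all its non-descendants. The second reading assumes less. On trees it is also easier: inference takes polynomial time [4], whereas it is NP-hard under strong independence [15].

Beyond trees, the general method for epistemic irrelevance is a linear program of exponential size [6,7]. Mauá, de Campos, Benavoli and Antonucci [15] proved NP-hardness for polytrees and $\mathrm{NP}^{\mathrm{PP}}$-hardness in general. They left two cases unclassified: hidden Markov models (HMMs) under strong independence, and binary polytrees under epistemic irrelevance. To our knowledge, both cases have remained open, as has the gap between $\mathrm{NP}^{\mathrm{PP}}$ and exponential time.

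Our approach is related to the work of Junges, Torfah and Seshia on monitoring Markov decision processes (MDPs) [13]. They show that the worst-case posterior is attained at a vertex of a polytope of beliefs, and that there can be exponentially many vertices. They then optimize over all vertices at once by solving the linear program of an *unrolled* MDP. Both ideas have counterparts in our lower bounds. The vertices encode the solutions of hard combinatorial problems. More importantly, epistemic irrelevance can express the linear program of an unrolled MDP that is exponentially larger than the network.

**Contribution and outline.** We determine the complexity of inference under epistemic irrelevance and show that both unclassified cases are hard. New results are in bold.

| Networks | Strong independence | Epistemic irrelevance |
|---|---|---|
| HMMs, three hidden states | **NP-complete** (was open) | P [4] |
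| Binary polytrees | P [10] | **#P-hard** (was open) |
| Polytrees, bounded domains | NP-complete [2,15] | **EXPTIME-complete** (was NP-hard) |
| General | $\mathrm{NP}^{\mathrm{PP}}$-complete [2] | **EXPTIME-complete** (was $\mathrm{NP}^{\mathrm{PP}}$-hard) |

Sec. 2 states the problem and relates it to MDPs. Secs. 3 and 4 treat HMMs and binary polytrees by analyzing vertices. Sec. 5 proves the main theorem by unrolling. It implies, without any complexity assumption, that no polynomial-time algorithm approximates epistemic posteriors on polytrees with bounded domains. Under strong independence, these networks have a fully polynomial approximation scheme [16]. Related work is discussed in Sec. 6.

**Motivating example.** Two sensors each raise an alarm with a probability in $[1/4,3/4]$. They are the roots of a network whose third node reports whether they agree. Under strong independence, they agree with probability at most $(3/4)^2+(1/4)^2=5/8$. Now consider the joint table

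$$W=\frac18\begin{pmatrix}3&1\\1&3\end{pmatrix}.$$

Given either sensor, the other raises an alarm with probability $1/4$ or $3/4$. Epistemic irrelevance therefore allows $W$, and the sensors agree with probability $3/4$.

The constraints here act on the rows and columns of the table. With $n$ roots, they act on the axis-parallel lines of an $n$-dimensional table. Such constraints can be chained along paths of exponential length, which is the source of our main result.

## 2 Inference under Imprecise Probabilities

We recall credal networks, state the problem, and then describe the epistemic reading in terms of MDPs.

**Credal networks.** We write $\mathrm{Distr}(D)$ for the distributions on a finite set $D$. For $K\subseteq\mathrm{Distr}(D)$, let $\mathrm{cone}(K)=\{cp\mid c\ge0,\ p\in K\}$.

**Definition 1 (Credal network).** A *credal network* consists of a finite directed acyclic graph, a variable $X_i$ with finite domain $D_i$ for each node $i$, and a *local set* $K_{i,\pi}\subseteq\mathrm{Distr}(D_i)$ for each node $i$ and each assignment $\pi$ to its parents. Each local set is a nonempty polytope, given by its rational vertices.

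A node is *precise* if its local sets are singletons. A network is *positive* if all entries of all vertices are positive. It is a *polytree* if its underlying undirected graph is a tree. An *HMM* is a chain of hidden nodes, each with one observed child. Its local sets may vary along the chain. The *non-descendants* of $i$ are the nodes that cannot be reached from $i$; they include its parents and exclude $i$.

**Definition 2 (Extensions).** The *strong extension* $\mathcal S$ is the convex hull of the joint distributions of the Bayesian networks obtained by picking one element from every local set. The *epistemic extension* $\mathcal E$ consists of all joint distributions $P$ such that, for each node $i$ and each assignment $y$ to its non-descendants,

$$\big(P(X_i=a,\ y)\big)_{a\in D_i}\in\mathrm{cone}(K_{i,\pi}),\tag{1}$$

where $\pi$ is the restriction of $y$ to the parents of $i$.

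**Formal problem statement.** A *query* $q$ assigns a value to one node. *Evidence* $e$ assigns values to some other nodes.

> **The Inference Problem.** Given a credal network, a query $q$, evidence $e$ and a rational $\lambda$, decide whether some $P$ in the extension satisfies $P(q,e)>\lambda\cdot P(e)$.

In a positive network, every $P$ has full support. The problem then asks whether the *upper posterior* $\max_P P(q\mid e)$ exceeds $\lambda$. All our hard instances are positive, so conventions for conditioning on null events play no role.

**An MDP for every order.** Fix a topological order of the nodes and unroll the network along it into an MDP. The states are the assignments to initial segments of the order. An action picks a vertex of the local set of the next node, and the value of that node is drawn from this vertex. A *scheduler* picks a distribution over actions in every state, and so induces a joint distribution.

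**Lemma 1.** *A distribution belongs to $\mathcal E$ if and only if, for every topological order, it is induced by a scheduler of the corresponding MDP.*

A chain has only one order, which leads to the tractable setting of [13]. A polytree may have many orders, and one distribution must suit them all.

Our epistemic instances are *root-imprecise*: all nodes other than the roots are precise. Let $W$ be a nonnegative function on the assignments to the roots. A *line of $W$ in direction $i$* is a vector obtained by fixing all roots except $i$. We call $W$ *admissible* if, for each root $i$, all lines in direction $i$ lie in the cone of its local set $K_i$.

**Lemma 2.** *In a root-imprecise network, $\mathcal E$ consists exactly of the distributions that draw the roots from an admissible distribution and then draw the other nodes from their tables.*

The next lemma allows us to use zero probabilities first and remove them afterwards. For $0<\eta<1$, the *$\eta$-perturbation* of a network replaces every local distribution $p$ by $(1-\eta)p+\eta u$, where $u$ is uniform. The result is a positive network.

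**Lemma 3.** *Consider a root-imprecise network with $N$ nodes in which the local set of each root contains the uniform distribution. Suppose that $P(e)\ge\kappa>0$ for all $P\in\mathcal E$. Then the $\eta$-perturbation changes the epistemic upper posterior by at most $2N\eta/\kappa$.*

The three lemmas are proved in the appendix.

## 3 Convex Hulls of Likelihood Vectors

Under strong independence, HMMs are tractable if all variables are binary [10] or if the query is the last hidden node [15]. We show that one more state and an earlier query suffice for hardness.

**Theorem 1.** *The inference problem for the strong extension of HMMs is NP-complete. Hardness holds for positive HMMs with three hidden states and binary observations.*

*Proof.* The function $P(q,e)-\lambda P(e)$ is linear in $P$, and it is affine in each local distribution of a Bayesian network. It is therefore maximized by a choice of one vertex per local set. Such a choice can be guessed and evaluated in polynomial time.

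For hardness we use the NP-complete problem Subset Product [12, SP14]: given positive integers $a_1,\dots,a_n,b$, is $b$ the product of a subfamily of the $a_i$? Put

$$a_0=\frac{b^2}{a_1\cdots a_n},\qquad \xi=\frac1{6\max_{0\le i\le n}\max(a_i,1/a_i)},\qquad\gamma=\frac1{8b^2}.$$

For a $2\times2$ matrix $M$, define a $3\times3$ matrix $T(M)$. Its third row is $u=(\frac13,\frac13,\frac13)$, and for $j=1,2$ its row $j$ is

$$u+\xi\,(M_{j1},\ M_{j2},\ -M_{j1}-M_{j2}).$$

For $\beta\in\mathbb R^3$ let $d(\beta)=(\beta_1-\beta_3,\ \beta_2-\beta_3)$. Then

$$d(T(M)\beta)=\xi\,M\,d(\beta).\tag{2}$$

For $0\le i\le n$, let $c_i=(a_i+1/a_i)/2$, $s_i=(a_i-1/a_i)/2$, and

$$M_i^{\pm}=\begin{pmatrix}c_i&s_i\\ \pm s_i&\pm c_i\end{pmatrix}.$$

The matrices $T(M_i^+)$ and $T(M_i^-)$ are positive and stochastic, and they differ only in their second row. They are thus the two vertex choices of a transition whose second row ranges over a segment.

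The HMM has a uniform initial distribution and $n+2$ transitions. The first transition is $T(\mathrm{diag}(1,0))$. It is followed by $T(M_n^\pm),\dots,T(M_0^\pm)$. All observations are fair coins, except for the last one, whose observed value has likelihoods $(\frac12+\gamma,\frac12,\frac12)$. The query is that the first hidden state is $3$.

Fix a choice of vertices and propagate this likelihood vector backwards. Its image under $d$ is initially $\gamma(\cosh0,\sinh0)$. The matrix $M_i^\pm$ maps $(\cosh\tau,\sinh\tau)$ to $(\cosh\tau',\sinh\tau')$, where $\tau'=\pm(\tau+\ln a_i)$. By (2), the vector $\beta$ at the first hidden node satisfies

$$d(\beta)=(\gamma\,\xi^{n+2}\cosh\tau,\ 0),$$

where $\tau$ ranges over all sums $\pm\ln a_0\pm\dots\pm\ln a_n$. Equivalently, $|\tau|=2|\ln(b/p)|$, where $p$ ranges over all products of subfamilies of $a_1,\dots,a_n$. Hence

$$\cosh\tau=1+\tfrac12\,(b/p-p/b)^2.$$

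This is $1$ if $p=b$. Otherwise $\max(b/p,p/b)\ge1+1/b$, and so $\cosh\tau\ge1+1/(2b^2)$.

The posterior of the query is $1/(3+y)$ with $y=(\beta_1-\beta_3)/\beta_3$. The entries of $\beta$ are averages of the original likelihoods, so $\beta_3\in[\frac12,\frac12+\gamma]$. With $\kappa=2\gamma\xi^{n+2}$ we obtain

$$\frac{\kappa\cosh\tau}{1+2\gamma}\le y\le\kappa\cosh\tau.$$

Let $\theta=(1+\frac1{2b^2})/(1+\frac1{4b^2})>1$. In a yes-instance, some choice has $y\le\kappa$. In a no-instance, every choice has $y\ge\kappa\theta$. The threshold $\lambda=1/(3+\kappa\theta)$ separates the cases, and all numbers have polynomially many bits. ∎

The posterior of state $1$ is $(1+y)/(3+y)$, so the same instances are hard for lower posteriors.

**Remark.** The points $(\cosh\tau,\sinh\tau)$ lie on one branch of a hyperbola. Each is therefore a vertex of their convex hull, as in the exponential examples of [13]. Unrolling does not help here. The unrolled MDP would have to remember the first hidden state, and its schedulers could use this information, which strong independence forbids.

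## 4 Vertices of Binary Polytrees

Under strong independence, each subtree of a binary polytree can be summarized by an interval [10]. The epistemic extension has far more complicated vertices.

**Theorem 2.** *The inference problem for the epistemic extension of binary polytrees is #P-hard under polynomial-time Turing reductions. This holds for positive polytrees of in-degree two, without evidence.*

An *up-set* is a subset of $\{0,1\}^k$ that is closed under changing a $0$ to a $1$.

**Lemma 4.** *Suppose that each of $k$ binary roots takes the value $1$ with a probability in $[\frac12,1]$. Then the admissible distributions are the convex combinations of the uniform distributions on nonempty up-sets.*

*Proof.* A line $(W_0,W_1)$ lies in the cone if and only if $0\le W_0\le W_1$. So a nonnegative function is admissible if and only if it is monotone. Indicators of up-sets are monotone. Conversely, a nonnegative monotone $W$ is a nonnegative combination of the indicators of its level sets $\{W\ge c\}$, which are up-sets. ∎

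*Proof of Theorem 2.* Let $a_1,\dots,a_n$ be positive integers. Write $s(x)=\sum_ia_ix_i$ for $x\in\{0,1\}^n$, and put $A=\sum_ia_i$. For integers $t\ge0$, define

$$h(t)=\sum_{x\in\{0,1\}^n}\max(s(x)-t,\,0)\ \le\ 2^nA.$$

The difference $h(t-1)-h(t)$ is the number of $x$ with $s(x)\ge t$. Computing this number is the #P-hard problem of counting knapsack solutions, see [8]. By binary search, it suffices to decide whether $h(t)>C$ for a given integer $C\ge0$.

*The network.* Put $B=2^nA+1$ and

$$g_0(s)=s-t,\qquad g_1(s)=-B(2s-A)-(C+\tfrac12)2^{-n}.$$

Let $G$ be four times the largest of the values $|g_v(0)|$ and $|g_v(A)|$ for $v\in\{0,1\}$.

The roots are $X_1,\dots,X_n$ and $V$, all with the interval $[\frac12,1]$. Node $Y_1$ copies $X_1$. For $i>1$, node $Y_i$ copies $X_i$ with probability $a_i/(a_1+\dots+a_i)$ and copies $Y_{i-1}$ otherwise. Given $X=x$, we thus have $Y_n=1$ with probability $s(x)/A$. The query node $Z$ has parents $Y_n$ and $V$, with

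$$P(Z=1\mid Y_n=y,\ V=v)=\tfrac12+g_v(Ay)/G.$$

As $g_v$ is affine, $P(Z=1\mid x,v)=\frac12+g_v(s(x))/G$.

*The vertices.* By Lemmas 2 and 4, the upper probability of $Z=1$ is

$$\frac12+\max_U\frac{\Phi(U)}{G\,|U|},\qquad \Phi(U)=\sum_{(x,v)\in U}g_v(s(x)),$$

where $U$ ranges over the nonempty up-sets of $\{0,1\}^{n+1}$. Such a set consists of two up-sets $U_0\subseteq U_1$ of $\{0,1\}^n$, one for each value of $v$, with $U_1\ne\emptyset$. We have

$$\sum_{x\in U_1}(2s(x)-A)=\sum_ia_i\sum_{x\in U_1}(2x_i-1).$$

The inner sum on the right counts the edges of the cube in direction $i$ with exactly one endpoint in $U_1$. We distinguish two cases.

- If $U_1$ is not the whole cube, there is at least one such edge. Then $\Phi(U)\le h(t)-B\le-1$.
- If $U_1$ is the whole cube, then $\Phi(U)=\sum_{x\in U_0}(s(x)-t)-C-\frac12$. The best choice is the up-set $U_0=\{x\mid s(x)>t\}$, which gives $h(t)-C-\frac12$.

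Let $\delta=2^{-n-2}/G$. The upper probability is at least $\frac12+\delta$ if $h(t)>C$, and at most $\frac12-\delta$ otherwise. Lemma 3, with $\kappa=1$ and $\eta=\delta/(4N)$, makes the network positive and preserves the answer for $\lambda=\frac12$. ∎

## 5 Unrolling an MDP inside a Polytree

We now allow domains of a larger constant size. This lets us encode the whole linear program of an MDP.

**Theorem 3.** *The inference problem for the epistemic extension is EXPTIME-complete. Moreover, there is a constant $d$ such that, for every fixed $\delta\in(0,\frac12)$, it is EXPTIME-hard to distinguish an upper posterior above $1-\delta$ from one below $\delta$. This holds for positive, root-imprecise polytrees with in-degree two, domains of size at most $d$, and one evidence node.*

Membership follows from the known linear program [6,7]. Introduce a variable for each entry of $P$, and express each vector in (1) as a nonnegative combination of the vertices of its local set. Maximizing $P(q,e)-\lambda P(e)$ is then a linear program of exponential size.

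The hardness proof has three steps. We unroll a verifier into an MDP whose transitions change one letter of a word. We then express the Bellman inequalities of this MDP as conditions on lines. Finally, we use conditioning to read off its value.

### 5.1 An MDP on words

A *verifier* is a Turing machine with coin states, in which the next move is random, and prover states, in which a prover chooses the move. The prover sees the entire history. We use the following result on public-coin interactive proofs.

**Theorem 4 (Fortnow and Lund [11]).** *Every language $L$ in EXPTIME has a verifier that runs in polynomial space and exponential time, such that some prover achieves acceptance probability at least $2/3$ if $x\in L$, and no prover exceeds $1/3$ if $x\notin L$.*

Fix an EXPTIME-complete language $L$. For an input $x$, put $\varepsilon=2^{-|x|}$, and let $\rho$ be the minimal rejection probability over all provers. After $O(|x|)$ sequential repetitions and a majority vote, we may assume

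$$x\in L\ \Rightarrow\ \rho\le\varepsilon^2,\qquad x\notin L\ \Rightarrow\ \rho\ge\tfrac12.\tag{3}$$

We put the verifier into a standard form. It works on a single tape of $n=\mathrm{poly}(|x|)$ cells, never leaves the tape, and halts on every run. In a non-halting state it has two possible moves, which may coincide, and each move shifts the head. It cleans the tape before halting. There is thus one accepting configuration $\mathsf{acc}$ and one rejecting configuration $\mathsf{rej}$, both distinct from the initial configuration $\mathsf{init}$.

Let $Q$ be the control states and $\Sigma$ the tape alphabet. A *move* $(q,b,h)\in\Delta=Q\times\Sigma\times\{-1,+1\}$ writes $b$, shifts the head by $h$, and enters $q$. Let

$$\Gamma=\Sigma\uplus(Q\times\Sigma)\uplus\Delta.$$

A configuration is a word in $\Gamma^n$ with one letter from $Q\times\Sigma$ and all other letters from $\Sigma$. We write $w[i\leftarrow b]$ for the word $w$ with its $i$-th letter replaced by $b$.

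A *rule* $r$ consists of a letter $a_r\in\Gamma$, a distribution $\mu_r\in\mathrm{Distr}(\Gamma)$, and a *guard*. The guard is a condition on the two neighboring letters, with end markers at the boundaries. The rule is *enabled* at position $i$ of $w$ if $w_i=a_r$ and the guard holds there. Applying it replaces $w_i$ by a letter drawn from $\mu_r$. The set $R$ contains the following rules.

1. *Choose.* Let $(q,a)$ be non-halting, with moves $m_1,m_2$. If $q$ is a coin state, one rule replaces $(q,a)$ by $m_1$ or $m_2$, with probability $\frac12$ each. If $q$ is a prover state, there is one deterministic rule for each move. The guard requires that neither neighbor is in $\Delta$.
2. *Shift.* For $c\in\Sigma$ and $q\in Q$, one rule replaces $c$ by $(q,c)$. The guard requires that the left neighbor has the form $(q,b,+1)$ or the right neighbor has the form $(q,b,-1)$.
3. *Write.* For $(q,b,h)\in\Delta$, one rule replaces $(q,b,h)$ by $b$. The guard requires that the neighbor in direction $h$ is in $Q\times\Sigma$.

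In a non-halting configuration, only the Choose rules at the head are enabled. After one of them is applied, exactly one Shift rule is enabled. After that, exactly one Write rule is enabled, and it yields the next configuration.

Let $S$ consist of $\mathsf{acc}$, $\mathsf{rej}$ and all words reachable from $\mathsf{init}$. With the enabled pairs $(i,r)$ as actions, $S$ is an MDP. It is acyclic because every run of the verifier halts, and its terminal states are $\mathsf{acc}$ and $\mathsf{rej}$. Let $v(w)$ be the minimal probability of reaching $\mathsf{rej}$ from $w$. Then $v(\mathsf{init})=\rho$, $v(\mathsf{acc})=0$ and $v(\mathsf{rej})=1$. Every non-terminal $w\in S$ satisfies

$$v(w)=\min_{(i,r)\text{ enabled in }w}\ \sum_{b\in\Gamma}\mu_r(b)\,v(w[i\leftarrow b]).\tag{4}$$

The sets $\Gamma$ and $R$ do not depend on $x$.

### 5.2 Bellman inequalities as conditions on lines

Each inequality implied by (4) involves words on a single line. The difficulty is that a local set constrains *all* lines in its direction alike, while a rule should apply only where it is enabled. We therefore give every rule a slack letter.

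Take $n$ roots with domain $D=\Gamma\uplus R$ and the common local set

$$K=\Big\{p\in\mathrm{Distr}(D)\ \Big|\ p(a_r)\le\sum_{b\in\Gamma}\mu_r(b)\,p(b)+p(r)\ \text{ for all }r\in R\Big\}.$$

This is a fixed rational polytope, so its list of vertices is fixed too. It contains the uniform distribution. A function $W\colon D^n\to\mathbb R_{\ge0}$ is admissible if and only if, for all $z\in D^n$, all positions $i$ and all $r\in R$,

$$W(z[i\leftarrow a_r])\le\sum_{b\in\Gamma}\mu_r(b)\,W(z[i\leftarrow b])+W(z[i\leftarrow r]).\tag{5}$$

A *slack word* is a word $w[i\leftarrow r]$ such that $w\in\Gamma^n$ and $r$ is enabled at position $i$ of $w$. Let $F$ consist of $\mathsf{acc}$ and all slack words, and write $W(F)=\sum_{z\in F}W(z)$.

**Example 1.** For a coin rule $r$ with moves $m_1,m_2$, inequality (5) reads

$$W(\cdots a_r\cdots)\le\tfrac12W(\cdots m_1\cdots)+\tfrac12W(\cdots m_2\cdots)+W(\cdots r\cdots).$$

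Where $r$ is enabled, the last word is in $F$. Giving it weight zero leaves the Bellman inequality. Where $r$ is not enabled, giving it a large weight switches the inequality off.

**Lemma 5.**

*(a) There is an admissible $W\colon D^n\to[0,1]$ with $W(F)=0$ and $W(\mathsf{init})=\rho$.*

*(b) Every admissible $W$ satisfies $W(\mathsf{init})\le\rho\,W(\mathsf{rej})+W(F)$.*

*Proof.* (a) Set $W=v$ on $S$. Set $W=0$ on $\Gamma^n\setminus S$ and on the slack words. Set $W=1$ on all remaining words. Since $v(\mathsf{acc})=0$, we have $W(F)=0$.

Consider an instance of (5). If $z[i\leftarrow r]$ is not a slack word, it has weight $1$, because it contains a letter of $R$. The inequality then holds. Otherwise, $w=z[i\leftarrow a_r]$ lies in $\Gamma^n$ and $r$ is enabled at position $i$. If $w\notin S$, the left side is zero. If $w\in S$, its successors are in $S$, and the inequality follows from (4).

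(b) For each non-terminal $w\in S$, choose an action $(i,r)$ that attains the minimum in (4), and put $z(w)=w[i\leftarrow r]$. Let $w_0=\mathsf{init},w_1,\dots,w_\tau$ be the random run under these choices. Its length is bounded, and it ends in $\mathsf{rej}$ with probability $\rho$. Applying (5) at each step gives

$$W(\mathsf{init})\le\mathbb E\,[W(w_\tau)]+\mathbb E\Big[\sum_{t<\tau}W(z(w_t))\Big].$$

The first term is at most $\rho\,W(\mathsf{rej})+W(\mathsf{acc})$.

The states of a run are distinct, since the MDP is acyclic. Moreover, $z(w)$ determines $w$: replace its only letter $r\in R$ by $a_r$. Each slack word therefore occurs at most once in the sum, and the second term is at most $W(F\setminus\{\mathsf{acc}\})$. ∎

In (b), the weight of the slack words is not amplified, although runs may be exponentially long. This is why a penalty with polynomially many bits will suffice.

### 5.3 Reading off the value

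*Proof of the hardness part of Theorem 3.* Divide $D^n$ into four classes and assign each a likelihood:

$$\ell(z)=\begin{cases}1&z\in F,\\ \varepsilon&z=\mathsf{init},\\ \varepsilon^2&z=\mathsf{rej},\\ \varepsilon^2|D|^{-n}&\text{otherwise.}\end{cases}$$

A word is a slack word exactly if it contains one letter $r\in R$, no other letter of $R$, and the neighbors of $r$ satisfy its guard. A fixed deterministic finite automaton recognizes this property.

Add deterministic nodes $Y_1,\dots,Y_n$ to the roots $X_1,\dots,X_n$. Node $Y_i$ has the parent $X_i$ and, if $i>1$, the parent $Y_{i-1}$. It stores the state of the automaton after reading $X_1\cdots X_i$. It also stores three bits that record whether this prefix agrees with $\mathsf{init}$, $\mathsf{acc}$ and $\mathsf{rej}$. The tables depend on $i$ and $x$, but the domain is fixed. The value of $Y_n$ determines the class of the word.

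Give $Y_n$ two binary children. The query node $Z$ equals $1$ exactly for the class of $\mathsf{init}$. The evidence node $O$ equals $1$ with probability $\ell$. The result is a root-imprecise polytree with in-degree two and $N=2n+2$ nodes, whose domain sizes are bounded by a constant $d$. By Lemma 2, its upper posterior is

$$\max_P P(Z=1\mid O=1)=\max_{W\ne0\text{ admissible}}\ \frac{\varepsilon\,W(\mathsf{init})}{\sum_z\ell(z)W(z)}.\tag{6}$$

The ratio is invariant under scaling, so $W$ need not be normalized.

Suppose that $x\in L$. By (3) and Lemma 5(b), every admissible $W$ satisfies

$$\varepsilon\,W(\mathsf{init})\le\varepsilon\big(\varepsilon^2W(\mathsf{rej})+W(F)\big)\le\varepsilon\sum_z\ell(z)W(z).$$

So (6) is at most $\varepsilon$.

Suppose that $x\notin L$, and take $W$ from Lemma 5(a). The numerator in (6) is at least $\varepsilon/2$. The words other than $\mathsf{init}$ contribute at most $2\varepsilon^2$ to the denominator. So (6) is at least $1/(1+4\varepsilon)\ge1-4\varepsilon$.

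The evidence always has probability at least $\kappa=\varepsilon^2|D|^{-n}$. Apply Lemma 3 with $\eta=\varepsilon\kappa/(2N)$. We obtain a positive network whose upper posterior is at most $2\varepsilon$ if $x\in L$, and at least $1-5\varepsilon$ if $x\notin L$. It can be constructed in polynomial time.

For all but finitely many $x$ we have $5\varepsilon<\delta$. As EXPTIME is closed under complement, the gap problem is EXPTIME-hard. Taking $\lambda=\frac12$ gives hardness of the inference problem. ∎

**Corollary 1.** *For epistemic extensions of positive polytrees with bounded domains:*

*(a) No polynomial-time algorithm approximates the upper posterior within a fixed additive error $c<\frac12$.*

*(b) The inference problem is EXPTIME-complete even without evidence.*

*Proof.* For (a), apply Theorem 3 with $\delta<\frac12-c$. An approximation would decide the gap problem, but $\mathrm P\ne\mathrm{EXPTIME}$ by the time hierarchy theorem.

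For (b), take the positive network above and replace $Z$ and $O$ by one child $Z'$ of $Y_n$ with

$$P(Z'=1\mid y)=\tfrac12+P(O=1\mid y)\big(P(Z=1\mid y)-\tfrac12\big)\in(0,1).$$

For every admissible root distribution, $P(Z'=1)-\frac12=P(Z=1,O=1)-\frac12P(O=1)$. The answer for $\lambda=\frac12$ is therefore unchanged. ∎

## 6 Related Work

The closest work is that of Mauá et al. [15]; see [17] for a survey. Their epistemic lower bounds use networks with vacuous roots, on which the two extensions give the same inferences. Such reductions cannot go beyond the complexity of strong independence [2]. Theorems 2 and 3 instead use distributions outside the strong extension.

Linear programming descriptions of the epistemic extension appear in [6,7], and formulations based on variable orders in [3]. Lemmas 1 and 2 restate this standard material in the form we need. Our admissible distributions form the independent natural extension of the roots [5].

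The use of belief vertices and of an unrolled MDP also appears in [13], which builds on the computation of conditional probabilities in [1]. That monitoring problem is P-complete, with hardness inherited from finite-horizon MDPs [18]. Succinctly described MDPs are known to give EXPTIME-complete problems [14]. We need a value gap within exponentially many steps, and the interactive proofs of [11] provide it. The new ingredient is Lemma 5, which expresses such an MDP through one local set shared by unconnected roots.

Several smaller devices have precedents. The passage from signed to stochastic matrices in Sec. 3 follows Turakainen [20]. Detecting a partition by a convex function of a signed sum, and removing zeros by perturbation, both occur in [15]. Chains of nodes that evaluate a function of many roots are used by Park and Darwiche [19]. Expected positive parts, as in Sec. 4, are a known source of #P-hardness in stochastic programming [9].

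## 7 Conclusion

Inference under epistemic irrelevance is EXPTIME-complete. On polytrees with bounded domains it cannot even be approximated in polynomial time, so its advantage over strong independence on trees is reversed. Ternary HMMs under strong independence and binary polytrees under epistemic irrelevance are both hard.

For binary polytrees we have not identified the exact class: the problem is #P-hard and lies in EXPTIME. We also leave open the smallest possible $d$ in Theorem 3, and the complexity of approximation with constant error when there is no evidence.

## A Proof of Lemma 1

Fix a topological order. A scheduler can draw the next node from any convex combination of the vertices of its local set. Hence $P$ is induced by a scheduler if and only if (1) holds for each node $i$ and each assignment $y$ to the nodes *before* $i$.

Suppose that $P\in\mathcal E$. The nodes before $i$ are non-descendants of $i$ and include its parents. Summing (1) over the values of the other non-descendants stays within the same convex cone, which gives the condition.

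Conversely, the non-descendants of $i$ are closed under taking parents. So some topological order lists exactly these nodes before $i$. The condition for this order is (1). ∎

## B Proof of Lemma 2

Let $P\in\mathcal E$, and let $W$ be its marginal on the roots. Lemma 1, applied to an order that starts with the roots, shows that $P$ is the product of $W$ and the tables of the other nodes. For a root $i$, all other roots are non-descendants. Summing (1) over the remaining non-descendants shows that $W$ is admissible.

Conversely, let $P$ be such a product with $W$ admissible, and fix a node $i$. The set consisting of $i$ and its non-descendants contains all roots and is closed under taking parents. The marginal of $P$ on this set is therefore the product of $W$ and the tables of the non-root nodes in the set. None of these nodes has $i$ as a parent.

If $i$ is not a root, only its own table depends on $X_i$, so the vector in (1) is a nonnegative multiple of the prescribed row. If $i$ is a root, only $W$ depends on $X_i$, so the vector is a nonnegative multiple of a line of $W$ in direction $i$. In both cases (1) holds. ∎

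## C Proof of Lemma 3

We show that each distribution in one of the two epistemic extensions is within total variation distance $N\eta$ of a distribution in the other.

The perturbed local set of a root is contained in the original one, because the latter is convex and contains $u$. Every root distribution that is admissible after the perturbation is thus admissible before it.

Conversely, let $W$ be admissible before the perturbation. Obtain $W'$ by resampling each root uniformly with probability $\eta$, independently. Consider the linear map

$$J(p)=(1-\eta)p+\eta\Big(\sum_ap(a)\Big)u.$$

Each line of $W'$ in direction $i$ is the image under $J$ of a nonnegative combination of lines of $W$ in direction $i$. It therefore lies in the cone of the perturbed local set, and $W'$ is admissible after the perturbation.

In both directions, extend the root distributions to joint distributions $P$ (original) and $P'$ (perturbed) by Lemma 2. Couple them so that they agree unless some node is resampled. This event has probability at most $N\eta$. Finally,

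$$P'(q\mid e)-P(q\mid e)=\frac{P'(q,e)-P(q,e)}{P(e)}+P'(q\mid e)\,\frac{P(e)-P'(e)}{P(e)},$$

which has absolute value at most $2N\eta/\kappa$. Taking maxima over both extensions proves the claim. ∎
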